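\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\gV}{\mathsf{V}}
\newcommand{\gE}{\mathsf{E}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gB}{\mathsf{B}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\hor}{^{\mathrm{hor}}}
\newcommand{\ver}{^{\mathrm{ver}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\mdiv}{\operatorname{mdiv}}
\newcommand{\curl}{\operatorname{curl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
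\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gluing saddle towers: an elementary proof]{Gluing Karcher--Scherk saddle towers:\\ An elementary proof in the triply periodic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Traizet showed that saddle towers placed over the vertices of a doubly periodic graph, with prescribed phase differences, can be glued into embedded triply periodic minimal surfaces whenever the configuration is balanced and rigid. We give a short proof of their theorem in its full generality.

Beyond the classical description of the towers, the proof needs only elementary complex analysis and one application of the Implicit Function Theorem. The Weierstrass data are explicit up to a contracting linear equation, the vertical interaction is read from a single Laurent coefficient, and the rigidity of a saddle tower reduces to a sum of squares.
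\end{abstract}

\maketitle

\section{Background}

Saddle towers are the natural models for smoothing a union of vertical strips. Traizet used those with four wings to desingularize arrangements of vertical planes, first by PDE methods~\cite{T96} and later by opening nodes~\cite{T01}. Younes~\cite{Y} extended the second method to $\gG\times\R$, where $\gG$ is a graph in a flat torus. In these works all the towers share a horizontal mirror.

Chen and Traizet~\cite{CT} removed the mirror. They discovered that two towers at distance $\ell\eps^{-2}$, whose heights differ by a phase $\phi$, exert on each other a vertical force of order $\sin(\phi)\exp(-\ell\eps^{-2})$. Their main result, stated precisely as Theorem~\ref{thm:main}, is the following.

\begin{theorem}[Informal statement]
Suppose that the horizontal and vertical forces are in nondegenerate equilibrium, for an orientable doubly periodic graph $\gG$ and given phase differences. Then $\gG\times\R$ is a limit of embedded triply periodic minimal surfaces, which near the vertices resemble saddle towers with these phase differences.
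\end{theorem}

The proof in~\cite{CT} rests on Masur's theory of differentials on degenerating Riemann surfaces~\cite{M}, on two variational lemmas from~\cite{T02,T08}, and on the theorem of Cos\'in and Ros about bounded Jacobi fields~\cite{CR}. It follows the zeros of one Weierstrass form and applies the Implicit Function Theorem four times in succession. The sequel~\cite{C} refers to~\cite{CT} for the technical steps, and we know of no other proof.

Our proof uses none of these results. It depends on three observations.
\begin{enumerate}
\item If the nodes are opened in affine coordinates, the \emph{primitive} of the Weierstrass data has an exact expression on each neck, formula~\eqref{eq:neck}. The periods, the interaction between towers and the shape of the necks are all read from this formula.
\item Conformality amounts to the vanishing of two Laurent coefficients at each end of a neck. No zeros need to be located, and all the equations form one block triangular system.
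\item The Gauss map of a tower is a Blaschke product. Up to signs and a factor $\frac12$, the Jacobian of the conformality equations of the tower consists of the squared moduli of the entries of its Pick matrix. Rigidity follows by polynomial interpolation.
\end{enumerate}
In addition, a shortest spanning tree supplies the cuts on which the vertical forces have to be balanced.

The general plan, to build a harmonic map on a surface with opened nodes and then make it conformal, is Traizet's~\cite{T01,T02}. We keep the graph language of~\cite{CT} and its choice of the neck parameters $t_h$. Differentials on such surfaces were constructed by iteration in~\cite{T13,HN}; Proposition~\ref{prop:data} is a simple instance of that idea. Proposition~\ref{prop:conformal} is an elementary case of the description of quadratic differentials near a noded surface in~\cite{M}. The equations $S_h=0$ of Section~\ref{ssec:rigid} are known in physics as scattering equations, and their link with rational maps is studied in~\cite{CHY}. The factorization of the Pick matrix is the classical one of Takenaka and Malmquist; see~\cite{GMR}. We have not seen it applied to saddle towers.

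Section~\ref{sec:towers} describes the towers and Section~\ref{sec:graphs} the graphs. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:construction}. The rigidity of the towers is proved in Appendix~\ref{app:rigid}.

\section{A look at Karcher--Scherk saddle towers}\label{sec:towers}

We write $\R^3=\C\times\R$, and mark the two components by the superscripts hor and ver. The Euclidean product on $\C=\R^2$ is $\langle\cdot,\cdot\rangle$. A dot denotes the complex \emph{bilinear} product on $\C^3$.

\subsection{Weierstrass parameterization}

Let $n\ge4$ be even. Let $u_h=e^{\ii\theta_h}$, for $h=1,\dots,n$, be the sides of a closed convex polygon in counterclockwise order, with indices modulo $n$. The polygon is \emph{ordinary} unless it is a segment, or $n\ge 6$ and it is a parallelogram with two sides of length one. Its exterior angles $\delta_h=\theta_{h+1}-\theta_h$ then lie in $[0,\pi)$ and add up to $2\pi$. Put
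\[
\sigma_h=(-1)^h,\qquad r_h=(-\cos\theta_h,-\sin\theta_h,-\ii\sigma_h),
\]
so that $r_h\cdot r_h=0$ and $\sum r_h=0$. The following description of the towers is the only result on minimal surfaces that we quote, apart from the Weierstrass representation.

\begin{theorem}[Karcher~\cite{K}; see also~\cite{PT}]\label{thm:karcher}
For an ordinary polygon, there are real numbers $p_1<\dots<p_n$ such that
\[
X(z)=\re\sum_h r_h\log(z-p_h)
\]
is a conformal minimal embedding of $\hat\C\setminus\{p_1,\dots,p_n\}$ into $\C\times\R/2\pi\Z$. Its normal is horizontal along $\R\cup\{\infty\}$ and nowhere else.
\end{theorem}

The last property holds because each half-plane parameterizes the conjugate of a Jenkins--Serrin graph~\cite{JS} over the polygon. The image of $X$ and its translates are the \emph{saddle towers} of the polygon. We rescale $z$ so that any two punctures are more than $3$ apart.

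On the real arc from $p_h$ to $p_{h+1}$, the height $X\ver$ has the constant value
\[
\nu_h=0\quad\text{if }\sigma_h=1,\qquad \nu_h=\pi\quad\text{if }\sigma_h=-1.
\]
The \emph{phase} of a saddle tower is the height of its arcs with $\sigma_h=1$. So $X$ has phase $0$.

\subsection{Shape of the wings}

In the coordinate $w=z-p_h$, we have
\begin{equation}\label{eq:wing}
X=(\mu_h,\nu_h)+\re(r_h\log w+A_hw)+O(|w|^2),
\end{equation}
where
\[
\mu_h=-\sum_{k\ne h}u_k\log|p_h-p_k|,\qquad A_h=\sum_{k\ne h}\frac{r_k}{p_h-p_k}.
\]
Let $N_h=(-\sin\theta_h,\cos\theta_h,0)$. The real number $\Upsilon_h=N_h\cdot A_h$ measures the undulation of the wing. Conformality gives $r_h\cdot A_h=0$. The vectors orthogonal to $r_h$ are spanned by $r_h$ and $N_h$, so
\begin{equation}\label{eq:A}
A_h\in\Upsilon_hN_h+\C r_h.
\end{equation}

Define rational functions $\omega$ and $g$ by
\[
\omega(z)=\sum_k\frac{\sigma_k}{z-p_k},\qquad g(z)\,\omega(z)=\sum_k\frac{u_k}{z-p_k}.
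\]
Then $\ii g$ is the stereographic Gauss map, and $g(p_h)=\sigma_hu_h$. Since $X$ is an immersion, the $n-2$ zeros of the form $\omega\,dz$ are the zeros and poles of $g$, with multiplicities. Hence $g$ has degree $d=n/2-1$.

\begin{lemma}\label{lem:gauss}
\textup{(a)} We have $g(z)=c\prod_{j=1}^d(z-\alpha_j)/(z-\bar\alpha_j)$ with $|c|=1$ and $\im\alpha_j<0$.

\textup{(b)} If $u_{h+1}=u_h$, then $\langle\mu_{h+1}-\mu_h,\ii u_h\rangle>0$.
\end{lemma}

\begin{proof}
We have $|g|=1$ exactly on $\R\cup\{\infty\}$. So the zeros of $g$ lie in one open half-plane, and the poles are their conjugates. This gives (a) except for the sign of $\im\alpha_j$. It also shows that $\arg g$ is strictly monotone along $\R\cup\{\infty\}$, with total variation $(n-2)\pi$.

Now $g(p_{h+1})=-e^{\ii\delta_h}g(p_h)$. If $\arg g$ were increasing, it would gain at least $\pi+\delta_h$ between $p_h$ and $p_{h+1}$, hence at least $(n+2)\pi$ in all. So it decreases, which means $\im\alpha_j<0$. It loses at least $\pi-\delta_h$ between $p_h$ and $p_{h+1}$. It loses exactly that much, because these numbers add up to $(n-2)\pi$.

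On this arc $dX\hor=-g\,\omega\,dz$. The real form $\omega\,dz$ has no zero there, so it keeps the sign $\sigma_h$, and the unit tangent is $-\sigma_hg$. If $\delta_h=0$, the tangent starts at $-u_h$ and turns clockwise by $\pi$. Thus $\langle X\hor,\ii u_h\rangle$ increases strictly. By~\eqref{eq:wing}, it goes from $\langle\mu_h,\ii u_h\rangle$ to $\langle\mu_{h+1},\ii u_h\rangle$.
\end{proof}

\subsection{Rigidity}\label{ssec:rigid}

Keep the vectors $r_h$ fixed, and regard
\[
S_h(p)=r_h\cdot A_h=\sum_{k\ne h}\frac{r_h\cdot r_k}{p_h-p_k}
\]
as holomorphic functions of the punctures. They vanish at the punctures of the tower.

\begin{proposition}\label{prop:rigid}
At the punctures of a saddle tower, every principal submatrix of size $n-3$ of $(\partial S_h/\partial p_k)$ is real, symmetric and negative definite.
\end{proposition}

The proof is in Appendix~\ref{app:rigid}.

\section{Graphs}\label{sec:graphs}

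\subsection{Graphs in a torus}

As in~\cite{CT}, a graph $\gG$ is given by a finite set $\gH$ of half-edges, an involution $h\mapsto-h$ without fixed points, and a permutation $\varsigma$. The orbits of $\varsigma$, of $h\mapsto-h$ and of $h\mapsto\varsigma(-h)$ form the sets $\gV$, $\gE$ and $\gF$ of vertices, edges and faces. The vertex containing $h$ is $v(h)$. Loops and multiple edges are allowed. The graph is connected, its vertices have degree at least $4$, and its faces have at least two sides. It has genus one, that is, $|\gV|-|\gE|+|\gF|=0$.

The graph is drawn with straight edges in $\T^2=\C/\langle T_1,T_2\rangle$, and $\varsigma$ is the counterclockwise order around each vertex. In the lift $\widetilde\gG$ to $\C$, the vertices occupy distinct points $\varrho(v)$. Two edges of $\widetilde\gG$ meet at most in a common endpoint, unless they are \emph{parallel}, that is, drawn on the same segment. Parallel edges come in bundles $h_1,\dots,h_m$, separated by two-sided faces:
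\begin{equation}\label{eq:bundle}
h_{i+1}=\varsigma(h_i),\qquad -h_i=\varsigma(-h_{i+1}).
\end{equation}
The vector from $v(h)$ to $v(-h)$ along $h$ is $x_h^\circ=\ell_hu_h^\circ$, where $\ell_h>0$ and $|u_h^\circ|=1$. Data on $\gG$ are lifted periodically to $\widetilde\gG$.

The graph is \emph{oriented} if signs $\sigma_h=\pm1$ are given with $\sigma_{-h}=\sigma_{\varsigma(h)}=-\sigma_h$.

\subsection{Cuts and shortest edges}

A function $f$ on $\gH$ is \emph{symmetric} if $f_{-h}=f_h$, and \emph{antisymmetric} if $f_{-h}=-f_h$. It is a \emph{gradient} if $f_h=\eta_{v(-h)}-\eta_{v(h)}$ for some function $\eta$ on $\gV$. For antisymmetric $f$, we write $\curl f$ for its class modulo gradients. This class records the sums of $f$ along closed walks, and lies in a space of dimension $|\gE|-|\gV|+1$.

A nonempty proper subset of $\gV$ defines a \emph{cut} $b$, the set of half-edges leaving it. Let $\ell_b=\min_{h\in b}\ell_h$ and $m(b)=\{h\in b:\ell_h=\ell_b\}$. For antisymmetric $f$, put
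\[
\div_bf=\sum_{h\in b}f_h,\qquad \mdiv_bf=\sum_{h\in m(b)}f_h.
\]

\begin{lemma}\label{lem:tree}
There is a set $\gB^*$ of $|\gV|-1$ cuts such that every $\div_b$ is a linear combination of $(\div_{b'})_{b'\in\gB^*}$, and every $\mdiv_b$ is a linear combination of $(\mdiv_{b'})_{b'\in\gB^*}$.
\end{lemma}

\begin{proof}
Let $\gT$ be a spanning tree of least total length. Deleting the edge of a half-edge $h\in\gT$ splits the tree in two. Let $b_h$ be the cut defined by the part containing $v(h)$. Then $\ell_{b_h}=\ell_h$, since a shorter edge of $b_h$ could replace that of $h$ in $\gT$. Let $\gB^*$ contain one of $b_h$, $b_{-h}$ for each edge of $\gT$.

Let $\chi_b$ be the function equal to $1$ on $b$, to $-1$ on $-b$, and to $0$ elsewhere. Then
\[
\chi_b=\sum_{h\in b\cap\gT}\chi_{b_h},
\]
because both sides are gradients and they agree on $\gT$. In this identity, keep only the edges of length $\ell_b$. The terms with $\ell_h>\ell_b$ disappear, leaving $\chi_{m(b)}=\sum_{h\in m(b)\cap\gT}\chi_{m(b_h)}$. Now pair both identities with $f$.
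\end{proof}

\section{Main result}\label{sec:main}

\subsection{Horizontal balance and rigidity}

For a complex antisymmetric function $x$ near $x^\circ$, the horizontal forces are $F_b\hor(x)=\div_b(x/|x|)$.

\begin{definition}
The graph is \emph{balanced} if $F_b\hor(x^\circ)=0$ for all cuts $b$. It is \emph{rigid} if $DF\hor(x^\circ)$ is injective on complex gradients.
\end{definition}

For a rigid graph, Lemma~\ref{lem:tree} and a count of dimensions show that
\begin{equation}\label{eq:isohor}
\xi\longmapsto\big((DF_b\hor(x^\circ)\,\xi)_{b\in\gB^*},\ \curl\xi\big)
\end{equation}
is an isomorphism on complex antisymmetric functions.

In a balanced oriented graph, the vectors $u_h^\circ$ at a vertex $v$ are the sides of a convex polygon. The vertex is \emph{ordinary} if this polygon is. In that case, number the half-edges of $v$ in the order $\varsigma$ so that $\sigma_h=(-1)^h$. Section~\ref{sec:towers} provides a tower $X_v^\circ$, with punctures $p_h^\circ$, residues $r_h^\circ$, and quantities $\mu_h,\nu_h,A_h,\Upsilon_h$. Both $r_h^\circ$ and $N_h$ are antisymmetric, so
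\begin{equation}\label{eq:opposite}
A_h\cdot A_{-h}=-\Upsilon_h\Upsilon_{-h},\qquad \nu_h-\nu_{-h}=\pi\pmod{2\pi},
\end{equation}
the first identity by~\eqref{eq:A}.

\subsection{Vertical balance and rigidity}

Fix $\Lambda_1,\Lambda_2\in\C$, and let $\Lambda$ be the $\R$-linear map of $\C$ with $\Lambda T_i=\Lambda_i$. By~\eqref{eq:isohor}, a unique complex antisymmetric function $\xi^\circ$ satisfies
\begin{equation}\label{eq:xi}
DF\hor(x^\circ)\,\xi^\circ=0,\qquad \curl\big(\xi_h^\circ+\mu_h-\mu_{-h}-\Lambda x_h^\circ\big)=0.
\end{equation}
The vertical forces are
\[
F_b\ver(\phi)=\mdiv_b(K\sin\phi),\qquad K_h=\Upsilon_h\Upsilon_{-h}\exp(-\langle\xi_h^\circ,u_h^\circ\rangle).
\]

\begin{definition}
A \emph{phase function} with \emph{fundamental shifts} $\Psi_1,\Psi_2$ is an antisymmetric map $\phi^\circ\colon\gH\to\R/2\pi\Z$ whose sum along every closed walk of homology class $k_1T_1+k_2T_2$ is $k_1\Psi_1+k_2\Psi_2$. It is \emph{balanced} if $F_b\ver(\phi^\circ)=0$ for all cuts $b$. It is \emph{rigid} if $DF\ver(\phi^\circ)$ is injective on real gradients.
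\end{definition}

For a rigid phase function, Lemma~\ref{lem:tree} again gives an isomorphism
\begin{equation}\label{eq:isover}
\dot\phi\longmapsto\big((DF_b\ver(\phi^\circ)\,\dot\phi)_{b\in\gB^*},\ \curl\dot\phi\big).
\end{equation}

\begin{theorem}[Chen--Traizet~\cite{CT}]\label{thm:main}
Let $\gG$ be an oriented, balanced and rigid graph in $\T^2$ with ordinary vertices. Let $\phi^\circ$ be a balanced and rigid phase function with fundamental shifts $\Psi_1,\Psi_2$. For every small $\eps>0$, the flat torus
\[
\T^3_\eps=\R^3/\langle(\Lambda_1+T_1\eps^{-2},\Psi_1),\ (\Lambda_2+T_2\eps^{-2},\Psi_2),\ (0,2\pi)\rangle
\]
contains an embedded minimal surface $\sM_\eps$ of genus $|\gF|+1$, depending smoothly on $\eps$. As $\eps\to0$, its lift $\widetilde\sM_\eps\subset\R^3$ behaves as follows.
\begin{enumerate}
\item The surfaces $\eps^2\widetilde\sM_\eps$ converge to $\widetilde\gG\times\R$.
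\item Each vertex $v$ of $\widetilde\gG$ has horizontal vectors $Y_v\hor(\eps)$, with $\eps^2Y_v\hor\to\varrho(v)$, such that $\widetilde\sM_\eps-Y_v\hor$ converges smoothly on compact sets to a saddle tower $\sS_v$.
\item The phase of $\sS_{v(-h)}$ exceeds that of $\sS_{v(h)}$ by $\phi_h^\circ$, for every half-edge $h$.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{CT}, the numbers $\mu_h$ and $\Upsilon_h$ are computed from an arbitrary base point and in any ``adapted'' coordinate. Such a coordinate has the form $\kappa_hw+O(w^2)$ with $\kappa_h>0$. The resulting $K_h$ are the same as ours. Indeed, moving the base points changes $\mu_h-\mu_{-h}$ by a gradient. Changing the coordinate divides $\Upsilon_h$ by $\kappa_h$ and adds $u_h^\circ\log\kappa_h$ to $\mu_h$. Since stretching edges does not affect $F\hor$, this subtracts $u_h^\circ\log(\kappa_h\kappa_{-h})$ from $\xi_h^\circ$. The two effects cancel in $K_h$.
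\end{remark}

\section{Construction}\label{sec:construction}

From now on, $n$ is the largest degree of a vertex.

\subsection{Opening nodes}

We use three sets of parameters:
\begin{itemize}
\item points $p_h\in\C$ near $p_h^\circ$, still more than $3$ apart at each vertex;
\item a symmetric complex function $t$ with $|t|:=\max|t_h|<1/(3n)$;
\item an antisymmetric function $r\colon\gH\to\C^3$.
\end{itemize}
Put $w_h=z-p_h$, and for each vertex let
\[
\Sigma_v=\{z\in\hat\C:\ |w_h|>|t_h|\text{ for all }h\in v\}.
\]
When no $t_h$ vanishes, identify the annuli $|t_h|<|w_h|<1$ and $|t_h|<|w_{-h}|<1$ by $w_hw_{-h}=t_h$. We call these annuli \emph{necks}. The result is a compact Riemann surface $\Sigma$ of genus $|\gE|-|\gV|+1=|\gF|+1$.

\subsection{Weierstrass data}

Let $\mathcal O$ be the Banach space of bounded holomorphic maps from the unit disk to $\C^3$ that vanish at $0$. Given $f\in\mathcal O^{\gH}$, define a multivalued function on $\Sigma_v\setminus\{\infty\}$ by
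\begin{equation}\label{eq:Z}
Z_v(z)=\sum_{k\in v}\big(r_k\log w_k+f_{-k}(t_k/w_k)\big).
\end{equation}

\begin{proposition}\label{prop:data}
There are $f_h\in\mathcal O$ and $C_h\in\C^3$, holomorphic in $(p,t,r)$ including where some $t_k$ vanish, such that
\begin{equation}\label{eq:neck}
Z_{v(h)}=C_h+r_h\log w_h+f_h(w_h)+f_{-h}(t_h/w_h)\qquad\text{for }|t_h|<|w_h|<1.
\end{equation}
\end{proposition}

\begin{proof}
For $|w|<1$, let $R_h(w)$ be the sum of the terms $k\ne h$ in~\eqref{eq:Z} at $z=p_h+w$, with fixed branches of the logarithms. We need $C_h=R_h(0)$ and $f_h=R_h-R_h(0)$. The second condition has the form $f=f^0+\mathcal Lf$, where $f^0$ comes from the logarithms and $\mathcal L$ is linear.

In these terms $|w_k|>2$, so the Schwarz lemma gives $|f_{-k}(t_k/w_k)|\le\frac12|t|\,\|f\|$. Hence $\|\mathcal L\|\le n|t|<1$. Expanding each $f_{-k}$ in its Taylor series expresses $\mathcal L$ as a normally convergent series of operators holomorphic in $(p,t)$. So $f=(1-\mathcal L)^{-1}f^0$ is holomorphic in the parameters.
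\end{proof}

Assume that no $t_h$ vanishes and that $\im r_h=(0,0,-\sigma_h)$. Then $X_v=\re Z_v$ is single valued in $\C\times\R/2\pi\Z$. Compare~\eqref{eq:neck} for $h$ and for $-h$. The terms containing $f$ are the same, so on the neck
\begin{equation}\label{eq:D}
X_{v(h)}-X_{v(-h)}=D_h:=\re(C_h-C_{-h}+r_h\log t_h).
\end{equation}
In particular, the forms $dZ_v$ fit together into a form $\Phi$ on $\Sigma$. If the \emph{balance equations}
\begin{equation}\label{eq:balance}
\sum_{h\in v}r_h=0\qquad(v\in\gV)
\end{equation}
hold, then each $Z_v$ is holomorphic at $\infty$, and $\Phi$ is holomorphic on $\Sigma$.

\subsection{Conformality}

We need the quadratic differential $Q=\Phi\cdot\Phi$ to vanish. Expand it on the necks as
\[
Q=\sum_{j\in\Z}c_{h,j}\,w_h^j\,(dw_h/w_h)^2.
\]
Let $\gH^*$ be obtained from $\gH$ by discarding three half-edges at each vertex.

\begin{proposition}\label{prop:conformal}
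Assume~\eqref{eq:balance}. If $c_{h,0}=0$ for all $h\in\gH$ and $c_{h,1}=0$ for all $h\in\gH^*$, then $Q=0$.
\end{proposition}

\begin{proof}
Write $Q=q_v\,dz^2$ on $\Sigma_v$, so that $q_v=O(z^{-4})$ at infinity. Let $M$ be the maximum of $|q_{v(h)}|$ over all the circles $|w_h|=1$. Then $|c_{h,j}|\le M$. The gluing gives $c_{h,-j}=t_h^jc_{-h,j}$, so
\[
s_h:=\sum_{j\ge1}c_{h,-j}w_h^{-j-2}\quad\text{satisfies}\quad |s_h|\le2|t|M\quad\text{for }|w_h|\ge1.
\]
Let $\Pi$ be the product of the three discarded $w_h$ at $v$. By hypothesis, $\Pi\,(q_v-\sum_{h\in v}s_h)$ extends to an entire function. It tends to $-\sum_{h\in v}c_{h,-1}$ at infinity, so it is constant. Therefore
\[
q_v=\sum_{h\in v}\big(s_h-c_{h,-1}/\Pi\big).
\]
On the circles $|\Pi|\ge1$, so $M\le3n|t|M$. Hence $M=0$.
\end{proof}

It remains to compute these coefficients. Write $f_h=\sum_{j\ge1}A_{h,j}w^j$. By~\eqref{eq:neck},
\[
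\Phi=\Big(r_h+\sum_{j\ge1}j\big(A_{h,j}w_h^j-t_h^jA_{-h,j}w_h^{-j}\big)\Big)\frac{dw_h}{w_h}.
\]
Squaring gives
\begin{align}
c_{h,0}&=r_h\cdot r_h-2t_hI_h,\qquad I_h:=\sum_{j\ge1}j^2t_h^{j-1}A_{h,j}\cdot A_{-h,j},\label{eq:c0}\\
c_{h,1}&=2r_h\cdot A_{h,1}-2\sum_{j\ge1}j(j+1)t_h^jA_{h,j+1}\cdot A_{-h,j}.\notag
\end{align}
Since $|A_{h,j}|\le\|f\|$, both $I_h=I_{-h}$ and $c_{h,1}$ are holomorphic in $(p,t,r)$.

At $t=0$ and $r=r^\circ$, only the logarithms remain in~\eqref{eq:Z}. There $c_{h,1}=2S_h(p)$. If also $p=p^\circ$, then~\eqref{eq:wing} and~\eqref{eq:opposite} give
\begin{equation}\label{eq:central}
\re C_h=(\mu_h,\nu_h),\qquad I_h=-\Upsilon_h\Upsilon_{-h}.
\end{equation}

\subsection{Solving the balance and period problems}

Fix $p_h=p_h^\circ$ for $h\notin\gH^*$. The unknowns are the remaining $p_h$, a complex symmetric function $\zeta$, a complex antisymmetric function $\xi$, and a real antisymmetric function $\phi$. Their \emph{central values} are $p^\circ$, $\zeta_h^\circ=\Upsilon_h\Upsilon_{-h}$, $\xi^\circ$, and a real antisymmetric lift of $\phi^\circ$. For small $\eps\ne0$, set
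\begin{gather*}
x_h=x_h^\circ+\eps^2\xi_h=|x_h|e^{\ii\theta_h},\qquad t_h=-\exp(-|x_h|\eps^{-2}+\ii\sigma_h\phi_h),\\
\gamma_h=\sigma_h\im(t_h\zeta_h),\qquad \rho_h=\sqrt{1-\gamma_h^2-2\re(t_h\zeta_h)},\\
r_h=(-\rho_h\cos\theta_h,\ -\rho_h\sin\theta_h,\ \gamma_h-\ii\sigma_h).
\end{gather*}
These choices make $r_h\cdot r_h=-2t_h\zeta_h$. So~\eqref{eq:c0} becomes
\[
c_{h,0}=-2t_h(\zeta_h+I_h).
\]

We have $t_h=e^{-\ell_h/\eps^2}\tau_h$, where $\tau_h$ is smooth across $\eps=0$ and
\begin{equation}\label{eq:tau}
\tau_h|_{\eps=0}=-\exp\big(-\langle\xi_h,u_h^\circ\rangle+\ii\sigma_h\phi_h\big).
\end{equation}
Thus $t_h$, $\gamma_h$ and $\rho_h-1$ extend smoothly to $\eps=0$, where they vanish to infinite order.

The jump~\eqref{eq:D} is
\[
D_h=\big(\rho_hx_h\eps^{-2},\ \phi_h+\pi-\gamma_h|x_h|\eps^{-2}\big)+\re(C_h-C_{-h}).
\]
Its deviation from the value prescribed by the lattice and the phases,
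\[
\Delta_h=D_h-\big(x_h^\circ\eps^{-2}+\Lambda x_h^\circ,\ \phi_h^\circ\big),
\]
therefore extends smoothly to $\eps=0$. By~\eqref{eq:opposite} and~\eqref{eq:central},
\begin{equation}\label{eq:Delta}
\Delta_h=\big(\xi_h+\mu_h-\mu_{-h}-\Lambda x_h^\circ,\ \phi_h-\phi_h^\circ\big)\qquad\text{at }\eps=0,\ p=p^\circ.
\end{equation}
We represent $\Delta_h\ver$ by a real number near $0$; this representative is antisymmetric.

Consider the following system, in which $b$ ranges over $\gB^*$:
\begin{align}
c_{h,1}&=0\quad(h\in\gH^*),\label{eq:E1}\\
\zeta_h+I_h&=0\quad(\text{once for each edge}),\label{eq:E2}\\
\eps^{-2}\div_b(\rho e^{\ii\theta})&=0,\qquad\curl\Delta\hor=0,\label{eq:E3}\\
e^{\ell_b/\eps^2}\div_b\gamma&=0,\qquad\curl\Delta\ver=0.\label{eq:E4}
\end{align}

\begin{proposition}\label{prop:solve}
For small $\eps>0$, this system has a solution $(p,\zeta,\xi,\phi)$ that extends smoothly to $\eps=0$ with the central values.
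\end{proposition}

\begin{proof}
All the left-hand sides extend smoothly to $\eps=0$. Only the two divergences remain to be checked. As the graph is balanced, the first is
\[
\eps^{-2}\big(F_b\hor(x^\circ+\eps^2\xi)-F_b\hor(x^\circ)\big)+\eps^{-2}\div_b\big((\rho-1)e^{\ii\theta}\big),
\]
which is smooth with value $DF_b\hor(x^\circ)\,\xi$ at $\eps=0$. The second is
\[
\sum_{h\in b}e^{(\ell_b-\ell_h)/\eps^2}\sigma_h\im(\tau_h\zeta_h),
\]
which is smooth with value $\sum_{h\in m(b)}\sigma_h\im(\tau_h\zeta_h)$ at $\eps=0$.

Now set $\eps=0$, so that $t=0$ and $r=r^\circ$. Match the four lines with the unknowns $p,\zeta,\xi,\phi$, in this order. No line involves a later unknown, so the Jacobian is block triangular. With the earlier unknowns at their central values, the left-hand sides are as follows.
\begin{itemize}
\item Line~\eqref{eq:E1} is $2S_h(p)$. It vanishes at $p^\circ$, and its differential is invertible by Proposition~\ref{prop:rigid}, applied at each vertex.
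\item Line~\eqref{eq:E2} is $\zeta_h-\zeta_h^\circ$, by~\eqref{eq:central}.
\item Line~\eqref{eq:E3} is the isomorphism~\eqref{eq:isohor} applied to $\xi-\xi^\circ$, by~\eqref{eq:Delta} and~\eqref{eq:xi}.
\item Line~\eqref{eq:E4} is $\big(-F_b\ver(\phi),\ \curl(\phi-\phi^\circ)\big)$, by~\eqref{eq:tau} and~\eqref{eq:Delta}. It vanishes at $\phi^\circ$, and its differential is invertible by~\eqref{eq:isover}.
\end{itemize}
The Implicit Function Theorem completes the proof.
\end{proof}

Take this solution. By Lemma~\ref{lem:tree}, the divergences of $\rho e^{\ii\theta}$ and $\gamma$ vanish on every cut. Loops cancel in the sum over a vertex, and $\sum_{h\in v}\sigma_h=0$, so~\eqref{eq:balance} holds. Proposition~\ref{prop:conformal} then gives $Q=0$.

Since $\curl\Delta=0$, we can write $\Delta_h=\eta_{v(-h)}-\eta_{v(h)}$, with $\eta\colon\gV\to\R^3$ vanishing at a fixed vertex. As $\eps\to0$, the function $\eta$ stays bounded and $\eta\ver\to0$. On the vertices of $\widetilde\gG$, choose $\varphi_v\in\R/2\pi\Z$ with $\varphi_{v(-h)}-\varphi_{v(h)}=\phi_h^\circ$, and put
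\[
Y_v=\big(\varrho(v)\eps^{-2}+\Lambda\varrho(v),\ \varphi_v\big)+\eta_v.
\]
Then $Y_{v(-h)}-Y_{v(h)}=D_h$.

Let $\widetilde\Sigma$ be the $\Z^2$-cover of $\Sigma$ obtained by gluing along $\widetilde\gG$. By~\eqref{eq:D}, the maps $Y_v+X_v$ agree on the necks. They define a conformal harmonic map
\[
X\colon\widetilde\Sigma\to\C\times\R/2\pi\Z.
\]
Translating $v$ by $T_i$ adds $(\Lambda_i+T_i\eps^{-2},\Psi_i)$ to $Y_v$. So $X$ descends to a map $\Sigma\to\T^3_\eps$, whose image we call $\sM_\eps$.

\subsection{Geometry and embeddedness}

By~\eqref{eq:Z} and~\eqref{eq:balance}, we have
\begin{equation}\label{eq:tower}
X-(Y_v\hor,0)\longrightarrow X_v^\circ+(0,\varphi_v)\qquad\text{as }\eps\to0,
\end{equation}
smoothly on compact subsets of $\hat\C\setminus\{p_h^\circ:h\in v\}$. The limit is a saddle tower $\sS_v$ of phase $\varphi_v$.

On a neck, write $w_h=e^{-y+\ii\vartheta}$ with $0<y<L_h:=|x_h|\eps^{-2}$. Put $P_h=Y_{v(h)}+\re C_h$. The maps $f_h$ are uniformly bounded and vanish at $0$. So for $1\le y\le L_h-1$, formula~\eqref{eq:neck} gives
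\begin{equation}\label{eq:strip}
X=P_h+\big(\rho_hy\,e^{\ii\theta_h},\ \sigma_h\vartheta-\gamma_hy\big)+O(e^{-y}+e^{y-L_h}).
\end{equation}
The estimate is uniform in $\eps$ and also holds for first derivatives. For $0\le y\le L_h$, the leading part projects onto the segment $J_h$ from $P_h\hor$ to $P_{-h}\hor$. Moreover, $P_h\hor-Y_{v(h)}\hor\to\mu_h$.

Fix a large $y_0$. For small $\eps$ and $y_0\le y\le L_h-y_0$, the differential of $X$ is within $\frac12$ of the linear isometry $(y,\vartheta)\mapsto(ye^{\ii\theta_h},\sigma_h\vartheta)$. The Mean Value Inequality on the covering strip shows that $X$ is an injective immersion on this part of the neck. The rest of $\widetilde\Sigma$ is covered by~\eqref{eq:tower}. Hence $X$ is a minimal immersion. The same two formulas prove Point~(1) of Theorem~\ref{thm:main}.

Consider now a sequence $\eps\to0$, and points $a\in\widetilde\Sigma$ with $\eps^2X\hor(a)$ bounded. Each point belongs to some $\Sigma_v$ in which $|w_h|\ge|t_h|^{1/2}$ for all $h\in v$. Only finitely many $v$ occur. Along a subsequence, $v$ is fixed and $a$ converges in $\hat\C$. There are two types of sequences.
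\begin{itemize}
\item[(A)] The limit is not a puncture. Then $X\hor(a)-Y_v\hor$ is bounded.
\item[(B)] The limit is $p_h^\circ$. Then $y\to\infty$ with $y\le L_h/2$, and
\[
X\hor(a)=P_h\hor+\rho_hy\,e^{\ii\theta_h}+o(1).
\]
So $\eps^2X\hor(a)$ accumulates on the half of the edge adjacent to $v$, and $|X\hor(a)-Y_{v'}\hor|\to\infty$ for every vertex $v'$.
\end{itemize}
Consequently, a sequence with $X\hor(a)-Y_v\hor$ bounded is of type~(A) at $v$. Together with~\eqref{eq:tower}, this proves Points~(2) and~(3).

\begin{proposition}
For small $\eps$, the map $X$ is injective.
\end{proposition}

\begin{proof}
Otherwise $X(a)=X(a')$ with $a\ne a'$, along a sequence $\eps\to0$. After applying deck transformations and passing to a subsequence, each of $a$, $a'$ is of type~(A) or~(B).

If one is of type~(A) at $v$, so is the other. They have the same limit because $X_v^\circ$ is injective. But by~\eqref{eq:tower}, $X$ is injective on a fixed neighborhood of this limit, a contradiction.

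So both are of type~(B), with half-edges $h$ and $h'$. Their edges are distinct, because $X$ is injective on the middle part of each neck.

Suppose that the edges are not parallel. The two half segments have a common point, so $v(h)=v(h')$ and $u_h^\circ\ne u_{h'}^\circ$. Then $\rho_hye^{\ii\theta_h}-\rho_{h'}y'e^{\ii\theta_{h'}}$ is bounded, while $y,y'\to\infty$ and the two directions have different limits. This is impossible.

Suppose that the edges are parallel. Let $k,k'$ be their half-edges at one endpoint, with $k'$ later in the bundle. By~\eqref{eq:bundle}, the order is reversed at the other endpoint, as is the direction. Lemma~\ref{lem:gauss}(b), applied along the bundle at both endpoints, gives
\[
\langle\mu_{k'}-\mu_k,\ii u_k^\circ\rangle>0,\qquad \langle\mu_{-k'}-\mu_{-k},\ii u_k^\circ\rangle>0.
\]
These are the limits of the signed distances from the two ends of $J_{k'}$ to the line containing $J_k$. So the two segments stay a positive distance apart. Yet the distance from $X\hor(a)=X\hor(a')$ to each of them tends to $0$, a contradiction.
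\end{proof}

Since $X$ is injective and equivariant, the induced map $\Sigma\to\T^3_\eps$ is an embedding. Theorem~\ref{thm:main} is proved.

\begin{remark}
In the definition of $\Delta$, one may vary $\Lambda$ and replace $\phi_h^\circ$ by $\phi_h^\circ+\psi(x_h^\circ)$, where $\psi$ is a small real linear form. These are further smooth parameters in Proposition~\ref{prop:solve}. So the surfaces also depend smoothly on $\Lambda_i$ and $\Psi_i$.
\end{remark}

\appendix

\section{Rigidity of saddle towers}\label{app:rigid}

We prove Proposition~\ref{prop:rigid}, in the notation of Section~\ref{sec:towers}. We have $r_h\cdot r_k=\langle u_h,u_k\rangle-\sigma_h\sigma_k$ and $u_h=\sigma_hg(p_h)$. For real $x$, the number $\omega(x)$ is real and $|g(x)|=1$. Hence
\[
\sum_{k\ne h}\frac{r_h\cdot r_k}{x-p_k}
=\sigma_h\,\omega(x)\big(\langle g(p_h),g(x)\rangle-1\big)
=-\tfrac12\sigma_h\,\omega(x)\,|g(x)-g(p_h)|^2.
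\]
The derivative of the left side at $x=p_h$ is $\partial S_h/\partial p_h$. For $k\ne h$, its residue at $x=p_k$ is $(p_h-p_k)^2\,\partial S_h/\partial p_k$. Computing both on the right side, we find for all $h$ and $k$
\begin{equation}\label{eq:jacobian}
\frac{\partial S_h}{\partial p_k}=-\tfrac12\sigma_h\sigma_k\,\big|g[p_h,p_k]\big|^2.
\end{equation}
Here $g[x,x']=(g(x)-g(x'))/(x-x')$, and $g[x,x]=g'(x)$.

Let $\beta_j(x)=(x-\alpha_j)/(x-\bar\alpha_j)$ be the factors in Lemma~\ref{lem:gauss}(a). For real $x,x'$,
\[
\frac{1-\beta_j(x)\overline{\beta_j(x')}}{\ii(x-x')}=\frac{2|\im\alpha_j|}{(x-\bar\alpha_j)(x'-\alpha_j)}.
\]
A telescoping sum gives
\[
\frac{1-g(x)\overline{g(x')}}{\ii(x-x')}=\sum_{j=1}^de_j(x)\overline{e_j(x')},\qquad
e_j(x)=\frac{\sqrt{2|\im\alpha_j|}}{x-\bar\alpha_j}\prod_{l<j}\beta_l(x).
\]
The left side has modulus $|g[x,x']|$. So for $y\in\R^n$, equation~\eqref{eq:jacobian} yields
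\begin{equation}\label{eq:squares}
\sum_{h,k}\frac{\partial S_h}{\partial p_k}\,y_hy_k
=-\frac12\sum_{j,l=1}^d\Big|\sum_h\sigma_hy_h\,e_j(p_h)\overline{e_l(p_h)}\Big|^2\le0.
\end{equation}

Put $W(x)=\prod_j(x-\bar\alpha_j)$. The $e_j$ are linearly independent, because $e_j$ has a pole of higher order at $\bar\alpha_j$ than its predecessors. They therefore span the functions $q/W$, where $q$ is a polynomial of degree less than $d$. On the real line, the products $e_j\overline{e_l}$ then span the functions $q/|W|^2$ with $\deg q\le2d-2=n-4$.

If~\eqref{eq:squares} vanishes, it follows that
\[
\sum_h\frac{\sigma_hy_h}{|W(p_h)|^2}\,q(p_h)=0\qquad\text{whenever }\deg q\le n-4.
\]
Such a polynomial takes arbitrary values at $n-3$ given points. So if $y$ is supported on $n-3$ indices, then $y=0$. \qed

\end{document}
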